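\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{\mathfrak{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Sharp asymptotic formula for balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Akiyama counted the balanced words of length $n$ with slope and intercept in a rectangle, up to an error $O(n^2(\log n)^{15/2})$. We show that the true order of this error is $n^2\log n$, and we find two further main terms for all side lengths. For almost all side lengths, and for all algebraic ones, the new remainder is $O(n^{1+\Theta+\varepsilon})$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$. This gives new equivalents of the Riemann Hypothesis.
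\end{abstract}
\maketitle

\section{Introduction}
A finite word over $\{0,1\}$ is called {\bf balanced} when the numbers of $1$'s in any two of its factors of equal length differ by at most one. Given a {\bf slope} $\alpha\in[0,1]$ and an {\bf intercept} $\rho\in[0,1)$, put
$$
s_k=\lfloor \alpha(k+1)+\rho\rfloor-\lfloor \alpha k+\rho\rfloor .
$$
The words $s_0\dots s_{n-1}$ are precisely the balanced words of length $n$. There are $1+\sum_{k\le n}(n+1-k)\phi(k)$ of them, where $\phi$ is Euler's function \cite[Chapter 2]{Lothaire}.

For $0<t,u\le1$, let $B(n,t,u)$ count those which arise from some $\alpha\in[1-t,1]$ and $\rho\in[0,u)$. Write $\langle x\rangle$ for the fractional part of $x$, and $\F_n$ for the set of reduced fractions $i/j\in[0,1)$ with $j\le n$. Extending a count of Yasutomi, Akiyama \cite[Theorem 1]{Akiyama} expressed $B(n,t,u)$ by Farey fractions. We need his result in the form\footnote{Indexing the letters from $0$ gives the partition of the square used in \cite[\S2]{Akiyama}. The term $O(n)$ absorbs a possible fraction $i/j=t$.}
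\begin{equation}\label{Count}
B(n,t,u)=\sum_{i/j\in\F_n,\ i/j<t}\mathrm{Card}\{m\ |\ j\le m\le n,\ \langle mi/j\rangle<u\}+O(n).
\end{equation}
By a large sieve inequality he deduced \cite[Theorem 2]{Akiyama}
\begin{equation}\label{Old}
B(n,t,u)=\frac{tu}{\pi^2}n^3+O\left(n^2(\log n)^{15/2}\right).
\end{equation}
We know of no later improvement. For $u=1$ he reduced the error to $O(n^2)$, and he asked whether $B(n,t,1)=t(n^3+3n^2)/\pi^2+o(n^2)$ for every $t$. He obtained this for almost all $t$ from work of Fujii, and for $t=1$ with the error $O(n^2\mathcal L(n))$, where
$$
\mathcal L(x)=\exp\left(-c(\log x)^{3/5}(\log\log x)^{-1/5}\right)
$$
with a suitable absolute constant $c>0$.

In this paper we determine the error in (\ref{Old}). Throughout, $n\ge2$ and $\varepsilon>0$ is arbitrarily small. Both $\varepsilon$ and the constant in $\mathcal L$ may change from line to line. Implied constants depend only on $\varepsilon$ and on the parameters shown as subscripts. Put
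$$
G_u(x)=\min(\langle x\rangle,u)-u\langle x\rangle .
$$
Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$, and let $\|x\|$ be the distance from $x$ to $\Z$. The {\bf type} $\nu(x)\in[1,\infty]$ of an irrational $x$ is the supremum of the $\nu$ such that $\|qx\|<q^{-\nu}$ for infinitely many integers $q\ge1$. For rational $x$ we set $\nu(x)=1$. Finally let
$$
\theta=\theta(t,u)=\max\left(1+\Theta,\ 2-\frac1{\nu(t)},\ 2-\frac1{\nu(u)}\right).
$$

\begin{theorem}\label{Main}
There is a bounded function $C$ on $(0,1]^2$, with $C(t,1)=3t/\pi^2$, such that
$$
B(n,t,u)=\frac{tu}{\pi^2}n^3+\frac{3n^2}{\pi^2}\sum_{r=1}^n\frac{G_u(rt)}r+C(t,u)n^2+R(n,t,u),
$$
where $R(n,t,u)$ is $O(n^2)$ uniformly in $t,u$, and is $o(n^2)$ for every fixed $t,u$. Moreover, if $\nu(t)$ and $\nu(u)$ are finite, then for $n\ge3$
$$
R(n,t,u)\ll_{t,u}\min\left(n^{\theta+\varepsilon},\ n^2\mathcal L(n)\right).
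$$
\end{theorem}

As $G_1=0$, this answers Akiyama's question affirmatively. Let $\kappa(t,u)$ be the mean value of the sequence $(G_u(rt))_{r\ge1}$. It equals $u(1-u)/2$ for irrational $t$, and $q^{-1}\sum_{l=1}^qG_u(l/q)$ when $t$ has denominator $q$. In particular $\kappa(t,u)>0$ whenever $0<t,u<1$.

\begin{cor}\label{Log}
We have
$$
\sup_{0<t,u\le1}\left|B(n,t,u)-\frac{tu}{\pi^2}n^3\right|=\frac3{8\pi^2}n^2\log n+O(n^2),
$$
and $B(n,t,u)-tun^3/\pi^2\sim3\pi^{-2}\kappa(t,u)n^2\log n$ for all fixed $0<t,u<1$. If $\nu(t)<\infty$, then for a constant $C^*(t,u)$
\begin{equation}\label{Three}
B(n,t,u)=\frac{tu}{\pi^2}n^3+\frac{3\kappa(t,u)}{\pi^2}n^2\log n+C^*(t,u)n^2+O_{t,u}(n^{\theta+\varepsilon}).
\end{equation}
\end{cor}

Thus the exponent $15/2$ in (\ref{Old}) can be replaced by $1$, and at no interior point $(t,u)$ by anything smaller. Almost all real numbers have type $1$, and so do all real algebraic numbers by Roth's theorem. For such $t,u$ we have $\theta=1+\Theta$. The recent preprint \cite{OpenAI} states that $\Theta\le7/8$. We do not use it, but it turns the error in (\ref{Three}) into $O(n^{15/8+\varepsilon})$ whenever $\nu(t),\nu(u)\le8$.

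None of the three terms in the definition of $\theta$ can be lowered:

\begin{theorem}\label{Sharp}
Let $0<t,u<1$, $\nu(t)<\infty$ and $3/2\le\vartheta<\theta(t,u)$. Then the estimate $R=O(n^{\vartheta})$ fails at one or more of the points $(t,u)$, $(1-t,u)$, $(t,1-u)$.
\end{theorem}

Note that $\theta$ takes the same value at these three points. We do not decide at which of them the failure occurs, and we prove no lower bound for $R$ when $\theta=3/2$. Akiyama \cite[Corollary 4]{Akiyama} characterized the Riemann Hypothesis by the size of $R(n,1,1)$. His criterion extends to proper rectangles:

\begin{cor}\label{RH}
Fix $0<t<1$ and $0<u\le1$, both of type at most $2$. The Riemann Hypothesis is true if and only if (\ref{Three}) holds with error $O(n^{3/2+\varepsilon})$ at both $(t,u)$ and $(1-t,u)$. In particular, it is equivalent to
$$
B\left(n,\tfrac12,\tfrac12\right)=\frac{n^3}{4\pi^2}+\frac{3}{8\pi^2}n^2\log n+C^*\left(\tfrac12,\tfrac12\right)n^2+O\left(n^{3/2+\varepsilon}\right).
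$$
\end{cor}

The logarithmic term is akin to the bias of Dedekind sums over the Farey fractions in an interval, conjectured by Ito and proved by Minelli, Sourmelidis and Technau \cite{MST1,MST2}. Like them, we rely on Weil's bound for Kloosterman sums. Fourier expansion of (\ref{Count}) leads to the equation $hm+r=bq$. Following the classical device of switching divisors, we read it modulo $b$ when $h$ is large and modulo $q$ when $h$ is small. Lemma \ref{Mob} retains the cancellation of the M\"obius function after the switch, and the solutions with $h\mid q$ produce the logarithm.

\section{The regular part and Theorem \ref{Main} for $u=1$}
Let $\mu$ be the M\"obius function and $M(x)=\sum_{k\le x}\mu(k)$. We use Walfisz's estimate $M(x)\ll x\mathcal L(x)$ for $x\ge3$ \cite{Walfisz}, and Littlewood's estimates
\begin{equation}\label{Lit}
1/\zeta(s)\ll|s|^{\varepsilon}\quad(\Re s\ge\Theta+\varepsilon),\qquad M(x)\ll x^{\Theta+\varepsilon}.
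\end{equation}
The latter are trivial for $\Theta=1$. The proofs given for $\Theta=1/2$ in \cite[\S14.2, \S14.25]{Titchmarsh} apply to any $\Theta<1$.

Let $\chi_u(x)=\one_{\langle x\rangle<u}$. If $x$ is rational with denominator $j$, then $m\mapsto\chi_u(mx)$ has period $j$ and mean $\lceil uj\rceil/j$. Put
$$
D(x)=\sum_{m=0}^n\left(\chi_u(mx)-\frac{\lceil uj\rceil}j\right).
$$
Complete periods cancel. Hence $|D(x)|\le j$, and (\ref{Count}) becomes
\begin{equation}\label{PQ}
B(n,t,u)=P+Q+O(n)
\end{equation}
with
$$
P=\sum_{j\le n}(n+1-j)\frac{\lceil uj\rceil}j\sum_{kb=j}\mu(k)\lceil tb\rceil,
\qquad Q=\sum_{x\in\F_n}\chi_t(x)D(x).
$$
In this section we evaluate the regular part $P$. Let $\psi(x)=\langle x\rangle-1/2$ for $x\notin\Z$, and $\psi=0$ on $\Z$. Define
\begin{gather*}
E_0(x)=\sum_{j\le x}(x-j)\phi(j)-\frac{x^3}{\pi^2},\qquad
E_1(x,t)=\sum_{kb\le x}(x-kb)\mu(k)\psi(bt),\\
E_2(x,u)=\sum_{j\le x}(x-j)\frac{\phi(j)}j\psi(ju).
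\end{gather*}
Writing $\gamma(y)=\lceil y\rceil-y=\frac12-\psi(y)-\frac12\one_{y\in\Z}$, we have
\begin{align*}
P={}&tu\sum_{j\le n}(n+1-j)\phi(j)+u\sum_{kb\le n}(n-kb)\mu(k)\gamma(bt)\\
&+t\sum_{j\le n}(n-j)\frac{\phi(j)}j\gamma(ju)+O(n\log^2n).
\end{align*}
Now $\sum_{j\le n}\phi(j)=3n^2/\pi^2+O(n\log n)$, and for every $q\ge1$
\begin{gather*}
\sum_{kb\le n,\ q\mid b}(n-kb)\mu(k)=\max(n-q,0),\\
\sum_{j\le n,\ q\mid j}(n-j)\frac{\phi(j)}j=\frac{n^2}2\sum_{d\ge1}\frac{\mu(d)}{d\,\mathrm{lcm}(d,q)}+O(n\log n).
\end{gather*}
Let $\iota(u)=q^{-1}\prod_{p\mid q}(1+1/p)^{-1}$ if $u$ has denominator $q$, and $\iota(u)=0$ if $u$ is irrational. With $C_P=3t(2u+1-\iota(u))/(2\pi^2)$ we obtain
\begin{equation}\label{P}
P=\frac{tu}{\pi^2}n^3+C_Pn^2+tuE_0(n)-uE_1(n,t)-tE_2(n,u)+O(n\log^2n).
\end{equation}

\begin{lem}\label{Dio}
Let $\nu=\nu(\beta)<\infty$, $i\in\{0,1\}$ and $x\ge1$. Then
$$
\sum_{h\le x,\ h\beta\notin\Z}\frac1h\min\left(\frac x{h^i},\frac1{\|h\beta\|}\right)\ll_\beta x^{(\nu-1)/(\nu+i)+\varepsilon}.
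$$
\end{lem}
\begin{proof}
This is clear for rational $\beta$. Otherwise fix $\nu'>\nu$, so that $\|h\beta\|\gg_{\beta,\nu'} h^{-\nu'}$. The integers $h$ with $\|h\beta\|\le1/K$ are then spaced $\gg K^{1/\nu'}$ apart. Terms with $H\le h<2H$ and $K\le\|h\beta\|^{-1}<2K$ exist only if $K\ll H^{\nu'}$, and they contribute
$$
\ll K^{-1/\nu'}\min(xH^{-i},K)\ll\min(xH^{-i},H^{\nu'})^{1-1/\nu'}\le x^{(\nu'-1)/(\nu'+i)}.
$$
Sum over the $O(\log^22x)$ dyadic pairs $H,K$.
\end{proof}

\begin{lem}\label{Es}
Each of $E_0,E_1,E_2$ is $O(x^2)$ uniformly, and $o(x^2)$ for fixed $t,u$. If $\nu(t),\nu(u)<\infty$, then each is $O_{t,u}(x^2\mathcal L(x))$, and
$$
E_0\ll x^{1+\Theta+\varepsilon},\qquad E_1\ll_t x^{1+\Theta+\varepsilon}+x^{2-1/\nu(t)+\varepsilon},\qquad E_2\ll_u x^{2-1/\nu(u)+\varepsilon}.
$$
\end{lem}
\begin{proof}
The bound $E_0\ll x^2\mathcal L(x)$ is \cite[Lemma 6]{Akiyama}. As in \cite[\S3]{Akiyama}, Mellin inversion gives
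$$
E_0(x)=\frac1{2\pi\I}\int_{\Re s=\Theta+\varepsilon}\frac{\zeta(s-1)x^{s+1}}{\zeta(s)s(s+1)}ds\ll x^{1+\Theta+\varepsilon},
$$
since $\zeta(s-1)\ll|s|^{1-\varepsilon}$ and $1/\zeta(s)\ll|s|^{\varepsilon/2}$ on this line.

Put $S(y,\beta)=\sum_{b\le y}\psi(b\beta)$. If $\beta$ has denominator $q$, then $|S(y,\beta)|\le q$. If $\beta$ is irrational, then $S(y,\beta)=o(y)$, and the inequalities of Koksma and Erd\H os--Tur\'an \cite[Chapter 2]{KN} give
\begin{equation}\label{ET}
S(y,\beta)\ll1+\sum_{h\le y}\frac1h\min\left(y,\frac1{\|h\beta\|}\right).
\end{equation}
So $S(y,t)\ll_ty^{1-1/\nu(t)+\varepsilon}$ by Lemma \ref{Dio}. We have
$$
E_1(x,t)=x^2\int_1^x\frac{S(x/z,t)}{x/z}\,M_1(z)\frac{dz}{z^3},\qquad M_1(z)=\sum_{k\le z}k\mu(k).
$$
Since $M_1(z)\ll z^2\mathcal L(z)$, the function $M_1(z)z^{-3}$ is integrable. Hence $E_1=O(x^2)$, and $E_1=o(x^2)$ by dominated convergence. For $\nu(t)<\infty$, splitting the integral at $\sqrt x$ gives $E_1\ll_tx^2\mathcal L(x)$, and $M_1(z)\ll z^{1+\Theta+\varepsilon}$ gives the remaining bound. Finally
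$$
E_2(x,u)=\sum_{d\le x}\mu(d)\int_1^{x/d}S(y,du)\,dy.
$$
The $d$-th term is $O(x^2/d^2)$, and $o(x^2)$ for fixed $d$, which proves the first two claims. For rational $u$ the sum is $O_u(x\log2x)$. For irrational $u$, insert (\ref{ET}), collect the terms with the same product $hd$, and apply the divisor bound and Lemma \ref{Dio} with $i=0$.
\end{proof}

If $u=1$, then $Q=0$ and $C_P=3t/\pi^2$. So Theorem \ref{Main} is proved in this case.

\section{Preliminaries}
Write $\e(x)=\exp(2\pi\I x)$ and $v_t(h)=(1-\e(-ht))/(2\pi\I h)$. Fix a smooth even function $w:\R\to[0,1]$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. With $\hat w$ its Fourier transform, put $\Psi(y)=\one_{y\ge0}-\int_{-\infty}^y\hat w$. Then $\Psi(y)\ll(1+|y|)^{-4}$. Convolving $\chi_t$ with $H\hat w(H\,\cdot)$, we find for all $H>0$ and all real $x$
\begin{equation}\label{Four}
\chi_t(x)=t+\sum_{h\ne0}v_t(h)w\Bigl(\frac hH\Bigr)\e(hx)+\sum_{l\in\Z}\bigl(\Psi(H(x+l))-\Psi(H(x+l-t))\bigr).
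\end{equation}

\begin{lem}\label{Riem}
Let $F$ have period $1$, $|F|\le1$, and variation $O(K)$ over a period, where $K\ge1$. Put $\Lambda(F)=\int_1^\infty M(z)F(z)z^{-3}dz$. For $x\ge1$ and any residue class $b_0$ modulo $q$,
$$
\sum_{b\le x,\ b\equiv b_0\ (q)}bM(x/b)F(x/b)=\frac{x^2}q\Lambda(F)+O(x^{3/2}K^{1/2}).
$$
\end{lem}
\begin{proof}
Compare the sum with $1/q$ times the integral over $0<b\le x$. The summand is $xM(z)F(z)/z=O(x)$, where $z=x/b$. So the range $b\le\sqrt{xK}$ contributes $O(x^{3/2}K^{1/2})$ to both. In the remaining range $z\le\sqrt{x/K}$, and the summand has variation $O(xK\sqrt{x/K})$.
\end{proof}

Fix an integer $r$. The number of $m$ modulo $q$ with $q\mid hm+r$ is
\begin{equation}\label{Ram}
\omega_q=\omega_q(h,r)=(h,q)\one_{(h,q)\mid r}=\sum_{d\mid(h,q)}c_d(r),\qquad c_d(r)=\sum_{\delta\mid(d,r)}\delta\mu(d/\delta).
\end{equation}
Put $\Delta_q(h,m)=\one_{q\mid hm+r}-\omega_q/q$. The next lemma is a standard consequence of Weil's bound, cf.\ \cite{Ustinov}.

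\begin{lem}\label{Kloo}
For intervals of integers $I_1,I_2$ with $|I_1|\le q$, and for real $\beta$,
$$
\sum_{h\in I_1}\sum_{m\in I_2}\Delta_q(h,m)\e(h\beta)\ll q^{1/2+\varepsilon}(r,q)^{1/2}.
$$
\end{lem}
\begin{proof}
Let $\hat\Delta(c,k)=\sum_{h,m\bmod q}\Delta_q(h,m)\e((ch+km)/q)$. This vanishes if $q\mid k$. Otherwise we sort the solutions of $hm\equiv-r$ by $d=(h,q)$ and get
$$
\hat\Delta(c,k)=\sum_{d\mid(k,r,q)}d\,\mathrm{Kl}(c,-kr/d^2;q/d).
$$
Here $\mathrm{Kl}(a,b;q)=\sum_{xy\equiv1\,(q)}\e((ax+by)/q)\ll q^{1/2+\varepsilon}(a,b,q)^{1/2}$, see \cite[Corollary 11.12]{IK}. Hence $\hat\Delta(c,k)\ll q^{1/2+\varepsilon}(k,q)^{1/2}(r,q)^{1/2}$. By Fourier inversion, the sum in question is
$$
\ll\frac1{q}\sum_{c\bmod q}\ \sum_{0<|k|\le q/2}\frac{|\hat\Delta(c,k)|}{|k|}\min\left(q,\frac1{\|\beta-c/q\|}\right)\ll q^{1/2+\varepsilon}(r,q)^{1/2}.
$$
This proves the lemma.
\end{proof}

Partial summation would give the next lemma only with $q/H$ in place of $(q/H)^\Theta$.

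\begin{lem}\label{Mob}
Let $q$ be an integer, $1\le H\le q$ and $q'=q\pm\frac12$. Suppose that $(a_h)$ is supported on the integers in $[H,2H)$, and that $|\sum_ha_h\e(h\beta)|\le X$ for all real $\beta$. Then
$$
\sum_ha_hM(q'/h)\ll X(q/H)^{\Theta}q^{\varepsilon}.
$$
\end{lem}
\begin{proof}
The number $z=q'/h$ lies in $[1/4,2q]$, and $\|z\|\ge1/(4q)$. Apply Perron's formula on $\Re s=2$ up to height $T=(2q)^5$, and move the path using (\ref{Lit}). This gives
$$
M(z)=\frac1{2\pi}\int_{-T}^T\frac{z^s}{s\zeta(s)}dy+O(1/q),\qquad s=\Theta+\varepsilon+\I y.
$$
As $|a_h|\le X$, the error contributes $O(X)$. Cut the integral into $O(\log2q)$ parts $K\le1+|y|<2K$. Let $F(x)$ be one such part evaluated at $z=q'/x$, multiplied by $w_1(x/H)$. Here $w_1$ is a fixed smooth function, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Put $A=(q/H)^{\Theta+\varepsilon}T^\varepsilon$. Plancherel's theorem in the variable $\log x$ and (\ref{Lit}) give
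$$
\int|F|^2\ll A^2H/K,\qquad\int|F'|^2\ll A^2K/H.
$$
As in the Carlson--Beurling inequality, we apply Cauchy's inequality separately on $|\beta|\le K/H$ and $|\beta|>K/H$, and get $\int|\hat F(\beta)|d\beta\ll A$. Therefore
$$
\sum_ha_hF(h)=\int\hat F(\beta)\sum_ha_h\e(h\beta)\,d\beta\ll AX,
$$
and we sum over $K$.
\end{proof}

The last lemma concerns the error in a Riemann sum. Let $d\mid h$ be positive integers, $0<|\xi|\le1/2$ and $\tau=d/(h+\xi)$. Let $U$ be smooth on $(0,\infty)$ with $U(z),\,zU'(z)\ll1$. Put $V(z)=z^{-2}w(\xi z)U(z)$ and
$$
J_{h,d}(\xi;U)=\tau\sum_{l\ge1}M(l\tau)V(l\tau)-\int_1^\infty M(z)V(z)\,dz.
$$
This vanishes at $\xi=\pm1/2$, and we define it to be $0$ for $|\xi|>1/2$. Write $J_{h,d}(\xi)=J_{h,d}(\xi;1)$.

\begin{lem}\label{J}
{\rm(a)} If $U=0$ on $(0,Z]$, then $J_{h,d}(\xi;U)\ll\frac dh\sum_{k\ge Z/4}|M(k)|k^{-3}$.

{\rm(b)} On each of the half lines $\xi>0$ and $\xi<0$, the function $J_{h,d}(\xi)$ is $O(d/h)$ and has Lipschitz constant $O(d/h)$. Moreover
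$$
J_{h,d}(0^-)-J_{h,d}(0^+)=\frac{6d}{\pi^2h}.
$$
\end{lem}
\begin{proof}
Put $N=h/d$ and $\lambda=h/(h+\xi)\in[2/3,2]$. Then $\tau=\lambda/N$ and $\lambda-1\ll|\xi|/h$. If $z=l\tau$ and $V(z)\ne0$, then $z=(l-\xi z/d)/N$ with $0<|\xi z/d|\le1/2$. Hence we may replace $M(l\tau)$ by
$$
M_l=M\bigl((l-\tfrac12\operatorname{sgn}\xi)/N\bigr),
$$
which is a one-sided limit of $M$ at $l/N$.

(a) Group the $l$ according to $k=\lfloor(l-\frac12\operatorname{sgn}\xi)/N\rfloor$. The coefficient of $M(k)$ in $J_{h,d}(\xi;U)$ is a Riemann sum of mesh $1/N$ for $\int_k^{k+1}\lambda V(\lambda z)dz$, minus $\int_k^{k+1}V(z)dz$. It vanishes unless $Z/4\le k\le1/|\xi|$. Since $V\ll z^{-2}$ and $V'\ll z^{-3}$, it is then $\ll N^{-1}k^{-3}+|\xi|h^{-1}k^{-2}\ll N^{-1}k^{-3}$.

(b) Put
$$
I(\xi)=\int_1^\infty\frac{M(z)}{z^2}w(\xi z)dz,\qquad A(\xi)=\frac1N\sum_{l\ge1}\frac{M_l}{(l/N)^2}w(\xi l/N)-I(\xi).
$$
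Then
$$
J_{h,d}(\xi)=\lambda^{-1}A(\lambda\xi)+\bigl(\lambda^{-1}I(\lambda\xi)-I(\xi)\bigr).
$$
The derivatives of $w$ at $\xi z$ vanish unless $z\asymp1/|\xi|$. So the functions $M(z)z^{-2}w(\xi z)$ and $M(z)z^{-1}w'(\xi z)$ have variation $O(1)$, and therefore $A,A'\ll1/N$. For the same reason $I^{(i)}(\xi)\ll|\xi|^{-i}$ for $i=1,2$. Also $I\ll1$, as $M(z)z^{-2}$ is integrable. From $\lambda^{-1}=1+\xi/h$ and $(\lambda\xi)'=\lambda^2$ we obtain
$$
J_{h,d}'(\xi)=\frac{A(\lambda\xi)+I(\lambda\xi)}h+\lambda A'(\lambda\xi)+\bigl(\lambda I'(\lambda\xi)-I'(\xi)\bigr)\ll\frac1N+\frac{|\lambda-1|}{|\xi|}\ll\frac1N.
$$
Together with $J_{h,d}(\pm1/2)=0$, this proves the bounds. By dominated convergence, $J_{h,d}(0^\pm)=N^{-1}\sum_lM_l(l/N)^{-2}-I(0)$ with the respective values of $M_l$. These values differ only at $l=kN$, where they differ by $\mu(k)$. So the jump is $N^{-1}\sum_k\mu(k)k^{-2}$.
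\end{proof}

\section{Proof of Theorem \ref{Main}}
Put
$$
\theta_1=\frac{4+\Theta}3\in\left[\frac32,\frac53\right],\qquad\theta_0=\max\left(\theta_1,\ 2-\frac2{\nu(t)+1}\right)\le\theta .
$$
We write $\E(x)$ for any quantity with the following three properties: it is $O(1)$ uniformly in $t,u$ and $x\ge1$, it is $o(1)$ for fixed $t,u$, and it is $O_t(x^{\theta_0-2+\varepsilon})$. Note that $\sum_{m\le n}m\E(m)=n^2\E(n)$. Our goal is
\begin{equation}\label{Goal}
Q=\frac{3n^2}{\pi^2}\sum_{r=1}^n\frac{G_u(rt)}r+C_Qn^2+n^2\E(n)
\end{equation}
with a bounded $C_Q=C_Q(t,u)$. By M\"obius inversion,
$$
Q=\sum_{b\le n}M(n/b)\sum_{a\bmod b}\chi_t(a/b)D(a/b).
$$
Inserting (\ref{Four}) with $H=b$, we get $Q=tQ_0+L(0)-L(t)+Q_1$, where
\begin{gather*}
Q_0=\sum_{b\le n}M(n/b)\sum_{a\bmod b}D(a/b),\qquad
L(t)=\sum_{b\le n}M(n/b)\sum_{a\in\Z}\Psi(a-bt)D(a/b),\\
Q_1=\sum_{r\ne0}v_t(r)\sum_{b\le n}M(n/b)w(r/b)\sum_{a\bmod b}\e(ra/b)D(a/b).
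\end{gather*}

\subsection*{Step 1. The sum $Q_0$}
We have
$$
\sum_{a\bmod b}\chi_u(ma/b)=(m,b)\left\lceil\frac{ub}{(m,b)}\right\rceil=ub+\sum_{dkc=b}d\mu(k)\gamma(kcu)\one_{dk\mid m}.
$$
Subtracting the mean value in $m$ and summing over $0\le m\le n$, we find
$$
Q_0=\sum_{kc\le n}\mu(k)\gamma(kcu)\sum_{d\le n/(kc)}dM\Bigl(\frac n{dkc}\Bigr)\left(1-\Bigl\langle\frac n{dk}\Bigr\rangle-\frac1{dk}\right).
$$
The term $1/(dk)$ contributes $O(n^{1+\varepsilon})$. To the rest we apply Lemma \ref{Riem} with $x=n/(kc)$, $F(z)=1-\langle cz\rangle$ and $K=c$. The errors add up to $\ll n^{3/2}\sum_{kc\le n}k^{-3/2}c^{-1}$. Completing the series, we obtain
\begin{equation}\label{Q0}
Q_0=C_0n^2+O(n^{3/2}\log n),\qquad C_0=\sum_{k,c\ge1}\frac{\mu(k)\gamma(kcu)}{(kc)^2}\Lambda(1-\langle c\,\cdot\rangle)\ll1 .
\end{equation}

\subsection*{Step 2. The sum $L(t)$}
Since $|M(n/b)D(a/b)|\le n$, we have $L(t)\ll n^2$ uniformly. Put $g=\chi_u-u$. If $0\le N<b$ and $N\equiv n+1\pmod b$, then
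\begin{equation}\label{Dg}
D(a/b)=\sum_{0\le m<N}g(ma/b)+O((a,b)).
\end{equation}

First let $t=p/q$ in lowest terms, allowing $t=0$. Put $c=qa-pb$, so that $a/b=p/q+c/(qb)$. For $c=0$ we have $|D(a/b)|\le q$, and these terms contribute $O_q(n\log n)$. For $c\ne0$ put
$$
F_c(z)=\frac1q\sum_{l\bmod q}\int_0^zg\Bigl(\frac{l+cy}q\Bigr)dy.
$$
This function has period $1$, and $|F_c|,|F_c'|\le1$. In (\ref{Dg}) we split $m$ into classes modulo $q$ and compare each sum with an integral. The integrand has variation $O(|c|)$, and $(a,b)\le|c|$. So $D(a/b)=bF_c(n/b)+O_q(|c|)$. For given $c$, the variable $b$ runs over one class modulo $q$. Thus Lemma \ref{Riem} gives
$$
L(t)=C_L(t)n^2+O_q(n^{3/2}),\qquad C_L(t)=\frac1q\sum_{c\ne0}\Psi(c/q)\Lambda(F_c).
$$
The constant $C_L(t)$ is bounded uniformly, being the limit of $L(t)/n^2$.

Next let $t$ be irrational, and put $C_L(t)=0$. Let $p/q$ be a convergent of $t$. If $|x-t|\le q^{-2}$, then the sum of $g(mx)$ over any $q$ consecutive integers $m$ is $O(1)$. Applying (\ref{Dg}) to the reduced form of $a/b$, we get $D(a/b)\ll b/q+q$ for $|a-bt|\le b/q^2$. Since $q$ is arbitrarily large, the inner sum of $L(t)$ is $o(b)$ as $b\to\infty$, uniformly in $n$. Hence $L(t)=o(n^2)$.

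Assume in addition that $\nu(t)<\infty$. If $x$ has denominator $j$, then finite Fourier expansion modulo $j$ gives $D(x)\ll\sum_{h\le j/2}(h\|hx\|)^{-1}$. For $A\ge1$ and $1\le h\le y$ we claim that
\begin{equation}\label{Near}
\sum_{y\le b<2y}\ \sum_{\substack{|a-bt|\le A\\ b\nmid ha}}\frac1{\|ha/b\|}\ll A^2y\log(2y)\min\left(\frac yh,\frac1{\|ht\|}\right).
\end{equation}
If $\|ht\|>2Ah/y$, then $\|ha/b\|\ge\|ht\|/2$ and the claim follows. Otherwise $y/h\le2A/\|ht\|$. The integer $l$ nearest to $ha/b$ takes $O(A)$ values. For each of them, $c=ha-lb$ is a nonzero multiple of $d=(h,l)$ with $|c|\le y$, and each $c$ arises from $O(yd/h)$ pairs $(a,b)$. As $\|ha/b\|=|c|/b$, the sum is $\ll Ay^2h^{-1}\log2y$. This proves (\ref{Near}).

We sum (\ref{Near}) over $h$ with weight $1/h$ by Lemma \ref{Dio}, and then over dyadic $A$ and $y\le n$ with weight $A^{-4}n/y$. The result is $L(t)\ll_tn^{2-2/(\nu(t)+1)+\varepsilon}$. So for every $t$
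\begin{equation}\label{L}
L(0)-L(t)=(C_L(0)-C_L(t))n^2+n^2\E(n).
\end{equation}

\subsection*{Step 3. Truncation of $Q_1$}
For a function $F$ of period $1$, put
$$
T(F)=\sum_{a\bmod b}\e(ra/b)\sum_{m=0}^n\Bigl(F(ma/b)-\frac1b\sum_{m'\bmod b}F(m'a/b)\Bigr).
$$
The innermost sum of $Q_1$ is $T(\chi_u)$, and $T$ vanishes on constants. Let $f_b(h)=\sum_{m=0}^n\Delta_b(h,m)$, so that $|f_b(h)|\le1$. We have $T(\e(h\,\cdot))=bf_b(h)$, and hence
$$
T(F)=\sum_{c\bmod b}F(c/b)\sum_{h\bmod b}f_b(h)\e(-hc/b).
$$
Summing first over $c$, or first over $h$ by Lemma \ref{Kloo}, we get
\begin{equation}\label{T}
T(\chi_u)\ll b\log2b,\qquad T(F)\ll b^{1/2+\varepsilon}(r,b)^{1/2}\sum_{c\bmod b}|F(c/b)|.
\end{equation}
We shall often use that $\sum_{0<|r|\le n}(r,b)/|r|\ll(bn)^\varepsilon$.

Set $Y=n^{2/3}$. By (\ref{Lit}) and the first bound in (\ref{T}), inserting the factor $w(Y/b)$ into $Q_1$ costs
$$
\ll n^\varepsilon\sum_{b\le4Y}(n/b)^\Theta b\ll n^{\Theta+\varepsilon}Y^{2-\Theta}=n^{\theta_1+\varepsilon}.
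$$
Next we expand $\chi_u$ by (\ref{Four}) with $H=b^2/n$. The last sum in (\ref{Four}) is a function $F$ with $\sum_{c\bmod b}|F(c/b)|\ll1+b/H\ll n/b$. By the second bound in (\ref{T}), dropping it costs
$$
\ll n^\varepsilon\sum_{Y<b\le n}(n/b)^{1+\Theta}b^{1/2}\ll n^{1+\Theta+\varepsilon}Y^{1/2-\Theta}=n^{\theta_1+\varepsilon}.
$$
Put $W(b)=w(r/b)w(hn/b^2)w(Y/b)$ for real $b>0$, and $W(b)=0$ for $b\le0$. Put $\Omega(b)=bW(b)$. On each period $kb\le m<(k+1)b$ the factor $M(m/b)$ is constant and $\Delta_b(h,m)$ has sum zero. Hence $M(n/b)f_b(h)=\sum_{m=1}^nM(m/b)\Delta_b(h,m)$. Pairing $(h,r)$ with $(-h,-r)$, we arrive at
\begin{equation}\label{Q1}
Q_1=2\Re\sum_{h=1}^n\ \sum_{0<|r|\le n}v_u(h)v_t(r)\sum_{m=1}^n\sum_{b\ge1}\Omega(b)M(m/b)\Delta_b(h,m)+O(n^{\theta_1+\varepsilon}).
\end{equation}

\subsection*{Step 4. Change of modulus}
For an integer $q\ge1$, put $q'=q-\frac12\operatorname{sgn}r$ and consider the real number $b=(hm+r)/q$. If $\Omega(b)\ne0$, then $m/b=(q-r/b)/h$ with $0<|r/b|\le1/2$. So
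\begin{equation}\label{Switch}
M(m/b)=M(q'/h).
\end{equation}
The right side does not depend on $m$. By (\ref{Switch}),
$$
\sum_{b\ge1}\Omega(b)M(m/b)\one_{b\mid hm+r}=\sum_{q\ge1}\Omega\Bigl(\frac{hm+r}q\Bigr)M(q'/h)\Bigl(\frac{\omega_q}q+\Delta_q(h,m)\Bigr).
$$
We show that the part with $\Delta_q$ contributes $O(n^{\theta_1+\varepsilon})$ to (\ref{Q1}).

Fix $r$, $q$ and a dyadic range $H\le h<2H$. A nonzero term has $2Y\le b\le m$, $|r|\le m/2$ and $hn\le b^2/2$. Hence $h\le q\le3hn/(2b)\le b$. So we may assume that
\begin{equation}\label{Range}
H\le q\le n,\qquad q/H\le3n/\max(Y,q).
\end{equation}
Regard $\Phi(h,m)=h^{-1}\Omega((hm+r)/q)$ as a smooth function on $[H,2H]\times[1,n]$. On its support $|r|\le(hm+r)/2$, so that $hm+r\asymp hm$. Therefore
$$
\partial_h^i\partial_m^j\Phi\ll q^{-1}h^{-i}m^{1-j}\qquad(i,j\in\{0,1\}).
$$
Partial summation in both variables removes $\Phi$ at the cost of a factor $O(n/q)$. What remains is a sum $\sum_ha_hM(q'/h)$ with
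$$
a_h=\one_{h\in I_1}(1-\e(-hu))\sum_{m\in I_2}\Delta_q(h,m)
$$
for some intervals $I_1\subset[H,2H)$ and $I_2$. By Lemmas \ref{Kloo} and \ref{Mob}, it is $\ll(q/H)^\Theta q^{1/2+\varepsilon}(r,q)^{1/2}$. Summing over $r,H,q$ subject to (\ref{Range}), we get the total
$$
\ll n^{1+\varepsilon}\sum_{q\le n}q^{-1/2}\left(\frac n{\max(Y,q)}\right)^\Theta\ll n^{1+\Theta+\varepsilon}Y^{1/2-\Theta}=n^{\theta_1+\varepsilon}.
$$

Thus the sum over $b$ in (\ref{Q1}) may be replaced by
\begin{equation}\label{Diff}
\sum_{q\ge1}\frac{\omega_q}q\Omega\Bigl(\frac{hm+r}q\Bigr)M(q'/h)-\sum_{b\ge1}\omega_bW(b)M(m/b).
\end{equation}
Both sums vanish unless $|r|\le m/2$. We use the notation of Lemma \ref{J} with
$$
\xi=r/m,\qquad U(z)=w(hnz^2/m^2)\,w(Yz/m),
$$
so that $V(z)=z^{-2}W(m/z)$. Expand $\omega_q$ and $\omega_b$ by (\ref{Ram}), and fix $d\mid h$. For $q=ld$ we have $(hm+r)/q=m/(l\tau)$. By (\ref{Switch}), the coefficient of $c_d(r)$ in the first sum is $\frac md\tau\sum_lM(l\tau)V(l\tau)$. In the second sum it is
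$$
\sum_{d\mid b}W(b)M(m/b)=\frac md\int_1^\infty M(z)V(z)dz+O(n/Y),
$$
because the summand has variation $O(n/Y)$. Hence (\ref{Diff}) equals
$$
\sum_{d\mid h}c_d(r)\Bigl(\frac mdJ_{h,d}(r/m;U)+O(n/Y)\Bigr).
$$
As $|c_d(r)|\le(d,r)$, the error contributes $O(n^{2+\varepsilon}/Y)=O(n^{4/3+\varepsilon})$ to $Q_1$.

For $h>n$ we have $J_{h,d}(\xi;U)=0$, so we may let $h$ run to infinity. The function $1-U$ vanishes for $z\le m/(4Y+4\sqrt{hn})$. We apply Lemma \ref{J}(a) to it, using (\ref{Lit}) if $Y\ge\sqrt{hn}$ and $|M(k)|\le k$ otherwise. This shows that replacing $U$ by $1$ costs
$$
\ll n^\varepsilon\sum_{h\ge1}h^{-2+\varepsilon}\sum_{m\le n}m\left(\Bigl(\frac Ym\Bigr)^{2-\Theta}+\frac{\sqrt{hn}}m\right)\ll n^{\theta_1+\varepsilon}.
$$
Finally we open $c_d(r)$ and use $\delta v_t(\delta r)=v_{\delta t}(r)$. We have proved, uniformly in $t$ and $u$, that
\begin{equation}\label{Q1b}
Q_1=\sum_{m\le n}m\Sigma(m)+O(n^{\theta_1+\varepsilon}),
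\end{equation}
where
$$
\Sigma(m)=2\Re\sum_{h\ge1}v_u(h)\sum_{\delta\mid d\mid h}\frac{\mu(d/\delta)}d\sum_{r\ne0}v_{\delta t}(r)J_{h,d}(\delta r/m).
$$

\subsection*{Step 5. The logarithmic term}
Fix $h,d,\delta$, and write $J=J_{h,d}$, $\beta=\delta t$ and $X=m/\delta$. The sum over $r$ vanishes if $\beta\in\Z$. Otherwise put $\eta=\eta_\delta=\min(1,(X\|\beta\|)^{-1})$. By Lemma \ref{J}(b), for $0<|\xi|\le1$
$$
J(\xi)=J(0^+)+\frac{6d}{\pi^2h}\one_{\xi<0}+\xi K(\xi),
$$
where $K(\xi)\ll d/h$, and $K$ has variation $O(\frac dh\log\frac2\eta)$ on $\eta\le|\xi|\le1$. The three terms lead to the three sums
\begin{align*}
\sum_{0<|r|\le X}v_\beta(r)&=\sum_{1\le r\le X}\frac{\sin2\pi r\beta}{\pi r}=-\psi(\beta)+O(\eta),\\
\sum_{1\le r\le X}v_\beta(-r)&=\sum_{r=1}^m\frac{\e(r\beta)-1}{2\pi\I r}+\frac{\log\delta}{2\pi\I}+O(\eta\log2\delta),\\
\sum_{0<|r|\le X}\frac{1-\e(-r\beta)}{2\pi\I X}K\Bigl(\frac rX\Bigr)&=\frac1{2\pi\I}\int_{-1}^1K(\xi)d\xi+O\Bigl(\frac dh\eta\log\frac2\eta\Bigr).
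\end{align*}
These estimates follow by partial summation, as the partial sums of $\e(r\beta)$ are $O(1/\|\beta\|)$ and those of $\sin(2\pi r\beta)/r$ are bounded. In the third we first discard the terms $|r|\le\eta X$. Consequently
$$
\sum_{r\ne0}v_{\beta}(r)J\Bigl(\frac rX\Bigr)=\frac{6d}{\pi^2h}\sum_{r=1}^m\frac{\e(r\delta t)-1}{2\pi\I r}+a(h,d,\delta)+O\Bigl(\frac dh\eta\log\frac{2\delta}\eta\Bigr),
$$
where
$$
a(h,d,\delta)=-J(0^+)\psi(\delta t)+\frac1{2\pi\I}\Bigl(\frac{6d}{\pi^2h}\log\delta+\int_{-1}^1K(\xi)d\xi\Bigr)\ll\frac dh\log2\delta .
$$
For $\delta t\in\Z$ the same formula holds with $a(h,d,\delta)=0$ and without error term.

The errors contribute to $\Sigma(m)$ an amount $\ll\sum_{\delta t\notin\Z}\delta^{-2}\eta_\delta\log(2\delta/\eta_\delta)$. This is $O(1)$, and it is $o(1)$ by dominated convergence. Since $\eta_\delta\ge1/m$, Lemma \ref{Dio} with $i=1$ shows that it is also $O_t(m^{-2/(\nu(t)+1)+\varepsilon})$. So it is $\E(m)$. The numbers $a(h,d,\delta)$ do not depend on $m$, and they contribute the absolutely convergent series
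$$
C_1=2\Re\sum_{h\ge1}v_u(h)\sum_{\delta\mid d\mid h}\frac{\mu(d/\delta)}da(h,d,\delta)\ll1.
$$
In the remaining term, the sum of $\mu(d/\delta)$ over $d$ forces $\delta=h$. Since
\begin{equation}\label{G}
G_u(x)=\int_0^x(\chi_u(y)-u)dy=2\Re\sum_{h\ge1}v_u(h)\frac{\e(hx)-1}{2\pi\I h},
\end{equation}
we conclude that
$$
\Sigma(m)=\frac6{\pi^2}\sum_{r=1}^m\frac{G_u(rt)}r+C_1+\E(m).
$$
From (\ref{G}) and Lemma \ref{Dio} we also have
\begin{equation}\label{Mean}
\sum_{r=1}^m\bigl(G_u(rt)-\kappa(t,u)\bigr)\ll\sum_{h\ge1,\ ht\notin\Z}\frac1{h^2}\min\Bigl(m,\frac1{\|ht\|}\Bigr)=m\E(m),
\end{equation}
and hence $\sum_{r\le n}rG_u(rt)=\kappa(t,u)n^2/2+n^2\E(n)$. As $\sum_{m=r}^nm=(n^2-r^2)/2+O(n)$, formula (\ref{Q1b}) becomes
$$
Q_1=\frac{3n^2}{\pi^2}\sum_{r=1}^n\frac{G_u(rt)}r+\Bigl(\frac{C_1}2-\frac{3\kappa(t,u)}{2\pi^2}\Bigr)n^2+n^2\E(n).
$$
With (\ref{Q0}) and (\ref{L}), this proves (\ref{Goal}). We set
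$$
C(t,u)=C_P+tC_0+C_L(0)-C_L(t)+\frac{C_1}2-\frac{3\kappa(t,u)}{2\pi^2}.
$$
Then (\ref{PQ}) and (\ref{P}) give
\begin{equation}\label{R}
R(n,t,u)=tuE_0(n)-uE_1(n,t)-tE_2(n,u)+n^2\E(n).
\end{equation}
We have $\theta_0\le\theta$, and $\theta_0<2$ when $\nu(t)<\infty$. So Theorem \ref{Main} follows from Lemma \ref{Es}.\qed

\section{Proof of Theorem \ref{Sharp} and the corollaries}
\begin{proof}[Proof of Corollary \ref{Log}]
Partial summation of (\ref{Mean}) gives
$$
\sum_{r=1}^n\frac{G_u(rt)}r=\kappa(t,u)\log n+o(\log n).
$$
If $\nu(t)<\infty$, the last term is a constant plus $O_t(n^{\theta_0-2+\varepsilon})$. This proves the statements for fixed $t,u$. It also shows that the error in (\ref{Three}) is $R(n,t,u)+O_t(n^{\theta_0+\varepsilon})$. For the supremum, rewrite (\ref{G}) as
$$
G_u(x)=\sum_{h\ge1}\frac{(1-\cos2\pi hu)(1-\cos2\pi hx)+\sin2\pi hu\,\sin2\pi hx}{2\pi^2h^2}.
$$
The sums $\sum_{r\le n}\sin(ry)/r$ are bounded, and $\sum_{r\le n}\cos(ry)/r\ge-1$ by Young's inequality. Also $\sum_h(1-\cos2\pi hu)/(2\pi^2h^2)=u(1-u)/2\le1/8$. Hence, uniformly,
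$$
0\le\sum_{r=1}^n\frac{G_u(rt)}r\le\frac18\log n+O(1).
$$
The upper bound is attained at $t=u=1/2$.
\end{proof}

For the converse results we need the following lemma.

\begin{lem}\label{Conv}
Let $3/2\le\vartheta<2$, and let $t,u$ be fixed. If $E_0(n)\ll n^\vartheta$, then $1+\Theta\le\vartheta$. If $E_1(n,t)\ll_t n^\vartheta$, then $2-1/\nu(t)\le\vartheta$. If $E_2(n,u)\ll_u n^\vartheta$, then $2-1/\nu(u)\le\vartheta$.
\end{lem}
\begin{proof}
Each hypothesis extends to real $x$ by linear interpolation. The Mellin transform $\int_1^\infty E_0(x)x^{-s-2}dx$ equals $\frac{\zeta(s-1)}{s(s+1)\zeta(s)}-\frac1{\pi^2(s-2)}$. Under the first hypothesis it is holomorphic for $\Re s>\vartheta-1$. As $\zeta(s-1)\ne0$ for $1/2<\Re s<1$, the first claim follows.

The other two claims are trivial for type at most $2$. Let $\beta\in\{t,u\}$ and $2<\nu_1<\nu_2<\nu(\beta)$. There are infinitely many reduced $p/q$ with $|q\beta-p|<q^{-\nu_2}$. Put $x=q^{\nu_1}$. For $1\le b\le x$ we have
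\begin{equation}\label{App}
\psi(b\beta)=\psi(bp/q)-\tfrac12\operatorname{sgn}(q\beta-p)\one_{q\mid b}+O(q^{-1+\nu_1-\nu_2}).
\end{equation}
For every $d$, the partial sums of $\psi(bdp/q)$ are $O(q)$.

Take $\beta=u$. The first term of (\ref{App}) contributes $O(xq\log x)$ to $E_2(x,u)$, and the third contributes $O(x^2q^{-1+\nu_1-\nu_2})$. The second has absolute value $\gg x^{2-\varepsilon}/q$, since $\phi(j)/j\gg j^{-\varepsilon}$, and so it dominates. Hence $2-1/\nu_1\le\vartheta$.

Take $\beta=t$. We use Hecke's series \cite{Hecke}
$$
\sum_{b\ge1}\frac{\psi(bt)}{b^s}=s(s+1)\zeta(s)\int_1^\infty E_1(y,t)y^{-s-2}dy.
$$
It continues to $\Re s>\vartheta-1$ with polynomial growth. There is no pole at $s=1$, because $S(y,t)=o(y)$. Mellin inversion gives $\sum_{b\ge1}\psi(bt)w(b/x)\ll_tx^{\vartheta-1+\varepsilon}$. By (\ref{App}), this sum has absolute value $\gg x/q$. So again $2-1/\nu_1\le\vartheta$. In both cases let $\nu_1\to\nu(\beta)$.
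\end{proof}

Since $\psi$ is odd, (\ref{R}) implies
\begin{align}
R(n,t,u)+R(n,1-t,u)&=uE_0(n)-E_2(n,u)+O_t(n^{\theta_0+\varepsilon})\qquad(t<1),\label{S1}\\
R(n,t,u)+R(n,t,1-u)&=tE_0(n)-E_1(n,t)+O_t(n^{\theta_0+\varepsilon})\qquad(u<1).\label{S2}
\end{align}

\begin{proof}[Proof of Theorem \ref{Sharp}]
We have $\theta_1<1+\Theta$ unless $\theta_1=3/2$. Also $2-2/(\nu+1)<2-1/\nu$ for $1<\nu<\infty$. As $\theta>3/2$, it follows that $\theta_0<\theta$, and we may assume that $\vartheta>\theta_0$. Suppose that $R=O(n^\vartheta)$ at all three points. Add $t$ times (\ref{S1}) to $u$ times (\ref{S2}), and subtract (\ref{R}). This gives $tuE_0(n)=O(n^\vartheta)$. By (\ref{S1}) and (\ref{S2}), the same bound then holds for $E_2$ and $E_1$. Lemma \ref{Conv} gives $\theta\le\vartheta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{RH}]
Here $\theta=1+\Theta$ and $\theta_0=\theta_1$. If $\Theta=1/2$, apply (\ref{Three}). Conversely, suppose that the two estimates hold. Then the left side of (\ref{S1}) is $O(n^{\theta_1+\varepsilon})$, and $E_2(n,u)\ll_u n^{3/2+\varepsilon}$ by Lemma \ref{Es}. So $E_0(n)\ll n^{\theta_1+\varepsilon}$. Lemma \ref{Conv} gives $1+\Theta\le(4+\Theta)/3$, that is, $\Theta=1/2$.
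\end{proof}

\begin{rem}
Let $A(m,t,u)$ count the $x\in\F_m$ with $x\le t$ and $\langle mx\rangle<u$. For $l=hm+r\ne0$ we have $\sum_{x\in\F_m}\e(lx)=\sum_{b\mid l}bM(m/b)\ll m|l|^\varepsilon$. The Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} with $|h|,|r|<m$ therefore gives
$$
A(m,t,u)=\frac{3tu}{\pi^2}m^2+O(m^{1+\varepsilon}).
$$
This improves the error $O(m^{3/2}(\log m)^{9/2})$ of \cite[Remark 10]{Akiyama}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Akiyama} S.~Akiyama, \emph{Asymptotic formula for balanced words}, arXiv:2103.13619.
\bibitem{Hecke} E.~Hecke, \emph{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 54--76.
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.
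\bibitem{Lothaire} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge Univ. Press, 2002.
\bibitem{MST1} P.~Minelli, A.~Sourmelidis and M.~Technau, \emph{Bias in the number of steps in the Euclidean algorithm and a conjecture of Ito on Dedekind sums}, Math. Ann. \textbf{387} (2023), 291--320.
\bibitem{MST2} P.~Minelli, A.~Sourmelidis and M.~Technau, \emph{On restricted averages of Dedekind sums}, arXiv:2301.00441.
\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.
\bibitem{Titchmarsh} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.
\bibitem{Ustinov} A.~V.~Ustinov, \emph{On the number of solutions of the congruence $xy\equiv l\pmod q$ under the graph of a twice continuously differentiable function}, St. Petersburg Math. J. \textbf{20} (2009), 813--836.
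\bibitem{Walfisz} A.~Walfisz, \emph{Weylsche Exponentialsummen in der neueren Zahlentheorie}, VEB Deutscher Verlag der Wissenschaften, 1963.
\end{thebibliography}

\end{document}
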